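# Scheduling parallel servers between the conventional and Halfin–Whitt regimes: General service times and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study queue-length costs for a parallel server system in heavy traffic, with arrival rates of order $n$ and pools of order $N$ servers, $1\ll N\ll n$. For $N\asymp\sqrt n$ and exponential service times, Atar and Gurvich showed that the optimal cost is asymptotically that of a one-dimensional Brownian control problem. We prove this for every $N=o(n/\log n)$ and all service time distributions with finite variance, without requiring a continuous minimizer of the cost. The range is sharp: outside it, there is a system in which all scaled queues can be kept asymptotically at zero. We also show that the convexity hypothesis of the theorem can be dropped if and only if $N=o(\sqrt n)$.

## 1. Introduction

Diffusion approximations for critically loaded multi-server queues come in a family indexed by $\alpha\in[0,1]$ [2]. The arrival rate is of order $n$, there are order $n^\alpha$ servers, and a service lasts order $n^{\alpha-1}$. Conventional heavy traffic is the case $\alpha=0$, and the Halfin–Whitt regime [7] is the case $\alpha=1$. At $\alpha=1/2$, the *nondegenerate slowdown* (NDS) regime, waiting and service take comparable times.

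For the parallel server model in conventional heavy traffic, Harrison and López [9] showed that complete resource pooling reduces the Brownian control problem to one dimension. Asymptotically optimal policies were found by Bell and Williams [6], Mandelbaum and Stolyar [11] and Ata and Kumar [1]. The Halfin–Whitt regime is very different. Atar, Mandelbaum and Shaikhet [4] discovered that some critically loaded systems are then *null controllable*, meaning that their queues can be kept empty.

In the NDS regime, Atar and Solomon [5] treated homogeneous servers with interruptible service, and Atar and Gurvich [3] treated the full model. The latter paper proves that the value of the Brownian problem is an asymptotic lower bound on the cost, provided a reduced cost function $C_*$ is convex. It also proves that the bound is attained when the cost has a locally Lipschitz minimizer. Service times there are exponential. Its authors ask whether the results hold for all $\alpha\in(0,1)$, and whether they extend to general service times.

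We answer both questions affirmatively and locate the end of the range. Let $N$ be the order of the pool sizes.

- The lower bound holds whenever $N=o(n/\log n)$, for all service time distributions with finite variance. If every activity is basic, $N=o(n)$ suffices. If $N=o(\sqrt n)$, convexity is not needed (Theorem 2.1).
- A nonpreemptive policy attains the Brownian value for every $N=o(n)$ and every continuous nondecreasing cost (Theorem 5.1).
- Neither $n/\log n$ nor $\sqrt n$ can be improved. In particular, null controllability at diffusion scale appears already at $N\asymp n/\log n$ (Theorem 2.2).

The difficulty is that, when $N\gg\sqrt n$, the work in service is much larger than the work in the queues, and a policy can move work between the two. We handle this with a workload identity in which each class and each pool is observed with its own random delay. The delays are read off the tree of basic activities, and they make the controlled part of the work in service cancel exactly on that tree. The nonbasic activities leave a remainder that contracts when followed backward in time. About $\log n$ service times are needed to bring it under control, which is the origin of the threshold. The passage from time averages to costs by Jensen's inequality is as in [3].

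Our policy uses discrete review with safety stocks, an idea from [8] and [1]. Almost all servers are dedicated to one class, and a vanishing fraction carry out the control. The output of the dedicated servers is a superposition of renewal processes. He [10] proved a Brownian limit for such superpositions and applied it to an overloaded single-class queue. We need a version that assumes only two moments.

Throughout, $u>0$ is a fixed horizon, $\|\cdot\|$ is the $\ell^1$ norm, and $c$ denotes positive constants that do not depend on $n$. For a function $f$ we write
$$\|f\|_t=\sup_{s\le t}\|f(s)\|,\qquad |f|_*=\sup_{t\le u}\Big\|\int_0^tf(s)\,ds\Big\|,$$
and $\operatorname{osc}(f,\delta)$ for its modulus of continuity on $[0,u]$. Processes are right continuous with left limits, and $\Rightarrow$ denotes convergence in law.

Section 2 presents the model, the lower bound and the sharpness result. Section 3 collects preliminaries, and Section 4 proves the lower bound. The policy is constructed in Section 5. Section 6 contains the counterexamples.

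## 2. The model and the lower bound

### 2.1. Model, scaling and heavy traffic assumptions

There are $\mathbf I$ classes, indexed by $i$, and $\mathbf J$ pools, indexed by $j$. The pairs $(i,j)$ for which pool $j$ can serve class $i$ are the *activities*, and sums over $i$ or $j$ run over activities. In the $n$th system, pool $j$ has $N_j^n$ servers and activity $(i,j)$ has mean service time $1/\mu^n_{ij}$.

Fix a sequence with $\varepsilon_n\to0$ and $n\varepsilon_n\to\infty$, and assume
$$\frac{N_j^n}{n\varepsilon_n}\to\nu_j>0,\qquad \bar\mu_{ij}^n:=\frac{N_j^n\mu_{ij}^n}{n}=\bar\mu_{ij}+\frac{\hat\mu_{ij}+o(1)}{\sqrt n},\qquad\bar\mu_{ij}>0.\tag{2.1}$$
Service times are thus of order $\varepsilon_n$. The regime with index $\alpha$ is $\varepsilon_n=n^{\alpha-1}$.

The vector $A^n$ of arrival counting processes starts from zero and satisfies
$$\hat A^n(t):=n^{-1/2}(A^n(t)-n\lambda t)\Rightarrow W_A(t)$$
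as a process. Here $\lambda_i>0$, and $W_A$ is a Brownian motion with arbitrary drift and covariance. This covers renewal arrivals with finite variance.

Let $\Xi$ be the set of nonnegative arrays $(\xi_{ij})$, indexed by activities, with $\sum_i\xi_{ij}\le1$ for all $j$. The next two assumptions are those of [3, 9] and are always in force.

**Assumption 2.1** (Heavy traffic). Exactly one $\xi^*\in\Xi$ satisfies $\sum_j\bar\mu_{ij}\xi^*_{ij}=\lambda_i$ for all $i$. It has $\sum_i\xi^*_{ij}=1$ for all $j$.

An activity is *basic* if $\xi_{ij}^*>0$.

**Assumption 2.2** (Complete resource pooling). The graph on classes and pools whose edges are the basic activities is connected.

This graph is then a tree [14]. Hence there are unique positive vectors $\theta,z$ with $\theta_1=1$ and
$$\theta_i\bar\mu_{ij}=z_j\quad\text{for basic }(i,j).\tag{2.2}$$
Up to an immaterial normalization, $\theta$ is the workload vector of [3, 9].

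Let $B^n_{ij}(t)$ be the number of customers in service in activity $(i,j)$. Let $K^n_{ij}(t)$ be the net number moved there from the queue during $(0,t]$. We require
$$Q_i^n=Q_i^n(0)+A_i^n-\sum_jK^n_{ij}\ge0,\qquad \sum_iB^n_{ij}\le N_j^n.\tag{2.3}$$
We consider two service mechanisms.

*Model G (general service times, no interruptions).* For each activity, let $v_{ij}(k)$, $k\ge1$, be i.i.d. and positive, with mean 1 and variance $\sigma_{ij}^2<\infty$. Let $r_{ij}(l)$, $l\ge1$, be i.i.d. with the equilibrium density $\mathbb P(v_{ij}>x)$, whose mean is $\beta_{ij}=(1+\sigma^2_{ij})/2$. The process $K^n_{ij}$ is a counting process with points $\tau_{ij}^n(1)\le\tau_{ij}^n(2)\le\cdots$, and
$$B^n_{ij}(t)=\sum_{l\le B^n_{ij}(0)}1\{r_{ij}(l)>\mu^n_{ij}t\}+\sum_{k\le K^n_{ij}(t)}1\{v_{ij}(k)>\mu^n_{ij}(t-\tau^n_{ij}(k))\}.\tag{2.4}$$

*Model M (exponential service times, interruptions allowed).* Here $B^n_{ij}$ takes values in $\mathbb Z_+$ and, for standard Poisson processes $\Pi_{ij}$,
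$$K^n_{ij}(t)=B^n_{ij}(t)-B^n_{ij}(0)+\Pi_{ij}\Big(\mu^n_{ij}\int_0^tB^n_{ij}(s)\,ds\Big).\tag{2.5}$$
We set $\sigma_{ij}=\beta_{ij}=1$. This is the model of [3].

The arrival process, the initial state $(Q^n(0),B^n(0))$ and the individual service sequences or processes are mutually independent. A *policy* is any process $(Q^n,B^n,K^n)$ satisfying these relations. It may anticipate the future.

Put $\hat Q^n=n^{-1/2}Q^n$ and $\hat B^n_{ij}=n^{-1/2}(B^n_{ij}-\xi^*_{ij}N^n_j)$. We assume
$$\|\hat B^n(0)\|\le c,\qquad \hat X^n_0:=\Big(\hat Q_i^n(0)+\sum_j\beta_{ij}\hat B^n_{ij}(0)\Big)_{i}\Rightarrow X_0.\tag{2.6}$$
The first condition is automatic in the NDS regime.

### 2.2. Cost and asymptotic lower bound

Let $C:\mathbb R_+^{\mathbf I}\to\mathbb R_+$ be continuous and nondecreasing, and set
$$C_*(a)=\min\{C(q):q\in\mathbb R_+^{\mathbf I},\ \theta\cdot q=a\},\qquad a\ge0.$$
This is the minimum of $C(aq)$ over a fixed simplex, so $C_*$ is continuous and nondecreasing.

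Let $W_{ij}$ be driftless Brownian motions with variances $\sigma^2_{ij}$, with $X_0$, $W_A$ and the $W_{ij}$ mutually independent. With $\kappa_{ij}=\bar\mu_{ij}\xi^*_{ij}$, define
$$W_i(t)=W_{A,i}(t)-\sum_j\hat\mu_{ij}\xi^*_{ij}t+\sum_jW_{ij}(\kappa_{ij}t),\qquad \zeta=\theta\cdot(X_0+W),\qquad Q^*=\Gamma[\zeta].$$
Here $\Gamma[\zeta](t)=\zeta(t)+\sup_{s\le t}\zeta(s)^-$ is the Skorohod map.

**Theorem 2.1.** *In Model G or Model M, suppose that one of the following holds:*

*(a) $C_*$ is convex and $\varepsilon_n\log n\to0$;*

*(b) $C_*$ is convex and all activities are basic;*

*(c) $\varepsilon_n\sqrt n\to0$.*

*Then any sequence of policies can be coupled with $(X_0,W)$ so that, almost surely,*
$$\liminf_{n\to\infty}\int_0^uC(\hat Q^n(t))\,dt\ge\int_0^uC_*(Q^*(t))\,dt.\tag{2.7}$$

Theorem 2.1 of [3] is contained in case (a), for Model M with $\varepsilon_n=n^{-1/2}$. The growth conditions in (a) and (c) are optimal.

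**Theorem 2.2.** *Let $u$ and $\{\varepsilon_n\}$ be given. In each case below there is a system with two classes, two pools, Poisson arrivals and exponential service times, satisfying the assumptions of Section 2.1, together with nonanticipating, nonpreemptive policies having the stated property.*

*(i) If $\limsup\varepsilon_n\log n>0$, then $\|\hat Q^n\|_u\Rightarrow0$ along a subsequence. In particular, (2.7) fails under every coupling for $C(q)=\theta\cdot q$.*

*(ii) If $\limsup\varepsilon_n\sqrt n>0$, then (2.7) fails with positive probability under every coupling for $C(q)=1-e^{-\theta\cdot q}$.*

### 2.3. Discussion

*On the logarithm.* Using a nonbasic activity wastes capacity, but the queues may feel the loss only about one service time later. A policy can cover the loss by using that activity more, and so on, with usage growing like $e^{gt/\varepsilon_n}$ for some $g>0$. Since there are only order $n$ customers, this can last for a time of order $\varepsilon_n\log n$. Section 6 implements this scheme, and Section 4 shows that no scheme lasts longer.

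*On the initial condition.* Equilibrium residual times are automatic for exponential service and are also assumed in [10]. Some such condition is needed when $N\gg\sqrt n$. Changing the mean residual time changes the initial work by order $N$ services, which exceeds the diffusion scale.

*On what remains open.* We do not determine the optimal cost in general in the ranges of Theorem 2.2, and we do not treat the sojourn time costs proposed in [2, 3].

## 3. Preliminaries

### 3.1. Diffusion-scale processes

We often drop the superscript $n$ from processes and operators. Let $\kappa^n_{ij}=\bar\mu^n_{ij}\xi^*_{ij}$ and
$$T_{ij}(t)=\frac1{N_j^n}\int_0^tB_{ij}\,ds,\qquad \hat K_{ij}(t)=\frac{K_{ij}(t)-n\kappa^n_{ij}t}{\sqrt n},$$
$$Z_{ij}(t)=\mu^n_{ij}\int_0^t\hat B_{ij}\,ds=\sqrt n\,\bar\mu^n_{ij}\big(T_{ij}(t)-\xi^*_{ij}t\big).$$
Put $\ell_i^n=\sqrt n(\lambda_i-\sum_j\kappa^n_{ij})$, which converges to $-\sum_j\hat\mu_{ij}\xi^*_{ij}$. By (2.3),
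$$\hat Q_i(t)=\hat Q_i(0)+\hat A_i(t)+\ell_i^nt-\sum_j\hat K_{ij}(t),\tag{3.1}$$
$$Y_j:=-\sum_iZ_{ij}/\bar\mu^n_{ij}\quad\text{is nondecreasing, with }Y_j(0)=0.\tag{3.2}$$
For a nonbasic activity, $Z_{ij}$ is nonnegative and nondecreasing. In Model G, so is $\hat K_{ij}$.

In Model G, set
$$\hat V^n_{ij}(x)=n^{-1/2}\sum_{k\le nx}(v_{ij}(k)-1),\qquad U_{ij}=\hat V^n_{ij}(K_{ij}/n),$$
and let $R_{ij}(t)$ be $n^{-1/2}\mu^n_{ij}$ times the total remaining service time of the customers in activity $(i,j)$. In Model M, set
$$\hat V^n_{ij}(x)=n^{-1/2}(nx-\Pi_{ij}(nx)),\qquad U_{ij}=\hat V^n_{ij}(\bar\mu^n_{ij}T_{ij}),\qquad R_{ij}=n^{-1/2}B_{ij}.$$
In both models $\hat V^n_{ij}\Rightarrow W_{ij}$, and (2.4) or (2.5) gives
$$Z_{ij}=\hat K_{ij}+U_{ij}+R_{ij}(0)-R_{ij}.\tag{3.3}$$

A *delay* is a sequence of operators
$$Pf(t)=\int_{[0,\infty)}f(t-\varepsilon_nx)\,\pi^n(dx),$$
where $\{\pi^n\}$ is a tight family of probability measures. All functions, including constants, are extended by zero to negative times. Delays commute with each other and with $f\mapsto\int_0^\cdot f$. Products and convex combinations of delays are delays. Moreover,
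$$|Pf|_*\le|f|_*,\qquad |Pf-f|_*\le\|f\|_u\int(\varepsilon_nx\wedge u)\,\pi^n(dx)=o(1)\|f\|_u.\tag{3.4}$$

Each activity has the delay
$$P_{ij}f(t)=\int_0^\infty f(t-x/\mu^n_{ij})\,\mathbb P(v_{ij}>x)\,dx,$$
where $\mathbb P(v_{ij}>x)$ means $e^{-x}$ in Model M. Put $M_{ij}=\beta_{ij}\hat B_{ij}(0)+U_{ij}$.

In Model M, integration by parts gives
$$P_{ij}(f+\dot f/\mu^n_{ij})=f\tag{3.5}$$
for absolutely continuous $f$ with $f(0)=0$. In that model, (3.3) therefore yields
$$\hat K_{ij}+M_{ij}=Z_{ij}+\hat B_{ij}=Z_{ij}+\dot Z_{ij}/\mu^n_{ij},\qquad Z_{ij}=P_{ij}(\hat K_{ij}+M_{ij}).\tag{3.6}$$

### 3.2. Auxiliary results

Define $\theta^n,z^n$ by (2.2) with $\bar\mu^n$ in place of $\bar\mu$. They converge to $\theta,z$. Put $\gamma^n_{ij}=z_j^n/\bar\mu^n_{ij}$, which equals $\theta^n_i$ on basic activities. The first lemma is essentially contained in [9].

**Lemma 3.1.** *(i) Fix a pool $j_0$. For each $d\in\mathbb R^{\mathbf I}$ there is a unique array $y$, supported on basic activities, with $\sum_j\bar\mu^n_{ij}y_{ij}=d_i$ for all $i$ and $\sum_iy_{ij}=0$ for $j\ne j_0$. It satisfies $\|y\|\le c\|d\|$ and $z^n_{j_0}\sum_iy_{ij_0}=\theta^n\cdot d$.*

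*(ii) If $(i,j)$ is nonbasic, then $\lim_n\gamma^n_{ij}>\theta_i$.*

*Proof.* (i) Root the tree at $j_0$ and work upward from the leaves. The equation at each other vertex determines $y$ on the edge to its parent. For the last identity, multiply the class equations by $\theta_i^n$ and sum.

(ii) Apply (i) with the limiting rates, $j_0=j$, and $d$ equal to $-\bar\mu_{ij}$ times the $i$th unit vector. Extend $y$ by $y_{ij}=1$. Then $\xi^*+\delta y$ solves the balance equations, and it is nonnegative for small $\delta>0$. All column sums of $y$ vanish except the $j$th, which is $1-\theta_i\bar\mu_{ij}/z_j$. Uniqueness of $\xi^*$ forces this number to be positive. ∎

Fix $L>u\max_i\lambda_i$. By (2.3), in Model G we have $\max_{i,j}K_{ij}(u)\le Ln$ with probability tending to one. The next lemma uses the infinite-server decomposition familiar from [12], with an error estimate valid for all policies.

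**Lemma 3.2.** *The following hold under any sequence of policies.*

*(i) In Model G, $Z_{ij}=P_{ij}\hat K_{ij}+M_{ij}+\Delta_{ij}$, where $|\Delta_{ij}|_*\Rightarrow0$.*

*(ii) In either model, if $\varepsilon_n\sqrt n\to0$, then $R_{ij}(0)+\int_0^uR_{ij}\,dt\Rightarrow0$.*

*Proof.* Drop the indices $i,j$ and write $\mu=\mu^n_{ij}$.

(i) Let $m(t)=\mathbb E[r\wedge\mu t]$ and $\psi_k(x)=(v(k)-x)^+-\mathbb P(r>x)$. Note that $\mathbb E\psi_k(x)=0$. Integrating (2.4) gives
$$\mu\int_0^tB\,ds=\sum_{l\le B(0)}r(l)\wedge\mu t+\sum_{k\le K(t)}v(k)\wedge\mu(t-\tau(k)).$$
We have $v(k)\wedge x=(v(k)-1)+\mathbb P(r\le x)-\psi_k(x)$. Summed over $k\le K(t)$ at $x=\mu(t-\tau(k))$, the middle terms give
$$PK(t)=\sqrt n\,P\hat K(t)+\xi^*N^n(\mu t-m(t)).$$
The asserted identity thus holds with
$$\Delta(t)=\hat B(0)(m(t)-\beta)+\frac1{\sqrt n}\sum_{l\le B(0)}\big(r(l)\wedge\mu t-m(t)\big)-\frac1{\sqrt n}\sum_{k\le K(t)}\psi_k\big(\mu(t-\tau(k))\big).$$

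The first term is bounded and tends to zero for $t>0$. Uniformly in $t\le u$, the second has second moment at most
$$c\varepsilon_n\mathbb E[(r\wedge\mu u)^2]\le c\,\mathbb E[r\,(\varepsilon_nr\wedge c)]\to0.$$
For the third, Fubini's theorem gives
$$\int_0^t\sum_{k\le K(s)}\psi_k\big(\mu(s-\tau(k))\big)\,ds=\int_0^t\sum_{k\le K(t-s)}\psi_k(\mu s)\,ds.$$
On $\{K(u)\le Ln\}$, its $|\cdot|_*$ norm is therefore at most
$$n^{-1/2}\int_0^u\max_{p\le Ln}\Big|\sum_{k\le p}\psi_k(\mu s)\Big|\,ds.$$
This quantity does not involve the policy. By Doob's inequality its mean is at most $2\sqrt L\int_0^u\big(\mathbb E[((v-\mu s)^+)^2]\big)^{1/2}ds$, which tends to zero by dominated convergence.

(ii) In Model M, $R\le c\varepsilon_n\sqrt n$. In Model G, $\mathbb ER(0)\le c\varepsilon_n\sqrt n$, and on $\{K(u)\le Ln\}$,
$$\int_0^uR\,dt\le uR(0)+\frac{1}{2\mu\sqrt n}\sum_{k\le Ln}v(k)^2.$$
The right side has mean $O(\varepsilon_n\sqrt n)$. ∎

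## 4. Proof of the lower bound

### 4.1. Proof of Theorem 2.1

Fix a sequence of policies. By Skorohod's representation theorem, we may assume that $(\hat X_0^n,\hat A^n,\hat V^n)$ converges almost surely, locally uniformly, to $(X_0,W_A,(W_{ij}))$. We may assume at the same time that the applicable limits in Lemma 3.2 hold almost surely. The rest of the $n$th system is sampled from its conditional law given these variables. This is the coupling.

For the rest of the section we fix a sample point at which these limits hold, and constants may depend on it. In particular, $\hat Q^n(0)$ and $\|U^n_{ij}\|_u$ are bounded, and $\|\hat K^n_{ij}\|_u+\|Z^n_{ij}\|_u\le c\sqrt n$.

**Proposition 4.1.** *In cases (a) and (b), every subsequence along which $\int_0^u\|\hat Q^n\|\,dt$ is bounded has a further subsequence along which*
$$\lim_n\int_s^t\theta\cdot\hat Q^n\ge\int_s^tQ^*,\qquad0\le s<t<u.$$

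**Proposition 4.2.** *In case (c), let $H_i^n=\hat Q_i^n+\sum_jR^n_{ij}$. Then $\liminf_n\theta\cdot H^n(t)\ge Q^*(t)$ for every $t\le u$.*

*Proof of Theorem 2.1.* Pass to a subsequence that realizes the lower limit in (2.7), which we may assume is finite. Recall that $C(q)\ge C_*(\theta\cdot q)$.

Consider cases (a) and (b). If $C_*$ is constant there is nothing to prove. Otherwise $C_*$ grows at least linearly, so Proposition 4.1 applies. For a partition $0=t_0<\dots<t_p<u$, Jensen's inequality and the monotonicity and continuity of $C_*$ bound the limit below by
$$\sum_{k=1}^p(t_k-t_{k-1})\,C_*\Big(\frac1{t_k-t_{k-1}}\int_{t_{k-1}}^{t_k}Q^*\Big).$$
Let the mesh tend to zero and $t_p\uparrow u$. Since $Q^*$ is continuous, (2.7) follows.

In case (c), Lemma 3.2(ii) gives a further subsequence along which $R^n(t)\to0$ for almost every $t$. For such $t$, Proposition 4.2 gives $\liminf C(\hat Q^n(t))\ge C_*(Q^*(t))$. Fatou's lemma completes the proof. ∎

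Both propositions use the minimality of the Skorohod map: if $G$ is nonnegative and nondecreasing and $f+G\ge0$, then $f+G\ge\Gamma[f]$.

### 4.2. Proof of Proposition 4.1

We work along the given subsequence and write $f^n\approx g^n$ if $|f^n-g^n|_*\to0$.

*Step 1: The fluid limit.* We have $n^{-1/2}Z_{ij}\approx n^{-1/2}\hat K_{ij}$. In Model G this follows from Lemma 3.2(i) and (3.4). In Model M it follows from (3.3) and $R_{ij}\le c\varepsilon_n\sqrt n$. Since $|\hat Q^n|_*$ is bounded, (3.1) then gives $n^{-1/2}\sum_jZ_{ij}\approx0$.

The functions $T^n_{ij}$ are 1-Lipschitz. Any limit point $T$ satisfies $\sum_j\bar\mu_{ij}T_{ij}(t)=\lambda_it$ and $T(t)/t\in\Xi$. By Assumption 2.1, $T^n(t)\to\xi^*t$ uniformly on $[0,u]$.

Hence $K_{ij}/n\approx\kappa_{ij}t$. In Model G, monotonicity turns this into pointwise convergence on $(0,u)$. In both models, then, $U_{ij}(t)\to W_{ij}(\kappa_{ij}t)$ boundedly on $(0,u)$. It follows that
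$$\sum_i\theta_i\Big(\hat Q_i(0)+\hat A_i+\ell^n_it+\sum_jM_{ij}\Big)\approx\zeta,\tag{4.1}$$
and that $U_{ij}\approx0$ for nonbasic $(i,j)$.

*Step 2: A workload identity with delays.* Deleting a basic edge splits the tree in two. Call the part containing the class endpoint of that edge its *class side*. For each vertex $x$, whether a class or a pool, define
$$P_x=\prod\{P_e:\ e\text{ is basic and }x\text{ lies on the class side of }e\}.$$
An empty product is the identity. The endpoints of a basic edge lie on the same side of every other edge, so
$$P_i=P_jP_{ij}\quad\text{for basic }(i,j).\tag{4.2}$$

By (3.1) and the definition of $Y_j$,
$$\sum_i\theta_i^nP_i\hat Q_i=\sum_i\theta^n_iP_i\big(\hat Q_i(0)+\hat A_i+\ell_i^nt\big)+\sum_jz_j^nP_jY_j+\sum_{i,j}\Lambda_{ij},$$
where $\Lambda_{ij}=\gamma^n_{ij}P_jZ_{ij}-\theta^n_iP_i\hat K_{ij}$. We examine these terms in three cases.

If $(i,j)$ is basic, (4.2) gives $\Lambda_{ij}=\theta_i^nP_j(Z_{ij}-P_{ij}\hat K_{ij})$. By Lemma 3.2(i) or (3.6), together with (3.4), we get $\Lambda_{ij}\approx\theta_iM_{ij}$.

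If $(i,j)$ is nonbasic in Model G, Lemma 3.2(i) and $U_{ij}\approx0$ give
$$\Lambda_{ij}\approx\theta_iM_{ij}+(\gamma^n_{ij}-\theta_i^n)\beta_{ij}\hat B_{ij}(0)+\big(\gamma^n_{ij}P_jP_{ij}-\theta_i^nP_i\big)\hat K_{ij}.$$
For large $n$ the middle term is a nonnegative constant, by Lemma 3.1(ii) and $\xi_{ij}^*=0$.

If $(i,j)$ is nonbasic in Model M, choose a basic activity $(i,j')$. Put $\varrho_n=\mu^n_{ij'}/\mu^n_{ij}$, which has a finite limit. By (4.2) and (3.5), $P_i\dot Z_{ij}=\mu^n_{ij'}(P_{j'}-P_i)Z_{ij}$. Substituting for $\hat K_{ij}$ from (3.6), we obtain
$$\Lambda_{ij}=\theta_i^nP_iM_{ij}+\big(\gamma^n_{ij}P_j+\theta^n_i\varrho_nP_i\big)Z_{ij}-\theta^n_i\big(P_i+\varrho_nP_{j'}\big)Z_{ij}.$$

Combining these with (3.2), (4.1) and Lemma 3.1(ii), we have in both models
$$\sum_i\theta_i^nP_i\hat Q^n_i=\zeta^n+G^n+\sum_{e\text{ nonbasic}}\big(a_e^nP_e'-b^n_eP_e''\big)F_e^n.\tag{4.3}$$
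Here $\zeta^n\approx\zeta$, the operators $P_e',P_e''$ are delays, and $(a_e^n,b_e^n)\to(a_e,b_e)$ with $a_e>b_e>0$. The function $F^n_e$ is $\hat K_e$ in Model G and $Z_e$ in Model M. Both $G^n$ and $F_e^n$ are nonnegative and nondecreasing, and $F_e^n(u)\le c\sqrt n$.

*Step 3: Bounding the nonbasic activities.* We claim that $G^n(t)$ and $F_e^n(t)$ are bounded in $n$ for each $t<u$. By monotonicity it suffices to bound their integrals over $[0,t]$ for each $t<u$. In case (b), this follows at once by integrating (4.3).

In case (a), choose $c_e\in(b_e,a_e)$ and $\rho<1$ with $b_e<\rho c_e$ for all $e$. By tightness there is $x>0$ such that, for large $n$, the measure defining $P'_e$ gives mass at least $c_e/a_e^n$ to $[0,x]$. Let $\Phi^n(t)=\sum_ec_e\int_0^tF^n_e$.

The left side of (4.3) and $\zeta^n$ are bounded in $|\cdot|_*$. Integrating (4.3) therefore gives
$$\int_0^tG^n+\Phi^n(t-x\varepsilon_n)\le\rho\,\Phi^n(t)+c,\qquad t\le u.\tag{4.4}$$
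Iterating backward from $u$,
$$\Phi^n(t)\le c\sqrt n\,\rho^{\lfloor(u-t)/(x\varepsilon_n)\rfloor}+\frac c{1-\rho}.$$
For fixed $t<u$ this is bounded, because $\varepsilon_n\log n\to0$. Then (4.4) bounds $\int_0^tG^n$, and the claim follows.

*Step 4: Convergence.* By Helly's theorem, along a further subsequence, $G^n$, $F_e^n$ and $\Psi_i^n:=\int_0^\cdot\hat Q^n_i$ converge pointwise on $[0,u)$ to nondecreasing functions $G$, $F_e$ and $\Psi_i$. At each continuity point $t\in(0,u)$ of $\Psi_i$, monotonicity and tightness give $P_i\Psi_i^n(t)\to\Psi_i(t)$.

Integrate (4.3) and apply (3.4) on $[0,t]$. For all but countably many $t<u$, we get
$$\theta\cdot\Psi(t)=\int_0^t(\zeta+\bar G),\qquad\text{where }\bar G=G+\sum_e(a_e-b_e)F_e.$$
The left side is monotone, the right side is continuous, and both vanish at zero. So the identity holds on all of $[0,u)$.

Replace $\bar G$ by its right-continuous version, which is nonnegative and nondecreasing. Since $\theta\cdot\Psi$ is nondecreasing, $\zeta+\bar G\ge0$. Minimality gives $\zeta+\bar G\ge Q^*$, which proves the proposition. ∎

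### 4.3. Proof of Proposition 4.2

Let $W_i^n=\hat A_i+\ell_i^nt+\sum_jU_{ij}$. By (3.1) and (3.3),
$$H^n_i=H^n_i(0)+W^n_i-\sum_jZ_{ij}.\tag{4.5}$$
Here $\|W^n\|_u$ is bounded. Also $H^n(0)\to X_0$, since $\hat B^n(0)\to0$ and $R^n(0)\to0$ in case (c). Thus
$$\theta^n\cdot H^n=\theta^n\cdot(H^n(0)+W^n)+G^n,$$
where now
$$G^n=\sum_jz_j^nY_j+\sum_{(i,j)\text{ nonbasic}}(\gamma^n_{ij}-\theta_i^n)Z_{ij}.$$
For large $n$ this function is nonnegative and nondecreasing.

Fix $t$ and a subsequence realizing $\liminf\theta\cdot H^n(t)$, which we may assume is finite. Then $G^n(t)$ is bounded. Since $H^n\ge0$ and $G^n$ is monotone, $\|H^n\|_t$ is bounded. Hence so are $\|R^n\|_t$ and, by (4.5), $\|\sum_jZ_{ij}\|_t$.

As in Step 1, $T^n(s)\to\xi^*s$ uniformly on $[0,t]$. By (3.3), $K_{ij}(s)/n\to\kappa_{ij}s$ uniformly there too. So $\|W^n-W\|_t\to0$, and minimality gives
$$\theta^n\cdot H^n(t)\ge\Gamma\big[\theta^n\cdot(H^n(0)+W^n)\big](t)\to Q^*(t).\qquad∎$$

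## 5. Asymptotic optimality

### 5.1. The review policy

In this section $\{\varepsilon_n\}$ is any sequence allowed in Section 2.1, and $C_*$ need not be convex. We assume that the servers start at their nominal allocation, up to rounding:
$$|B^n_{ij}(0)-\xi^*_{ij}N_j^n|\le1.\tag{5.1}$$
Then $\hat Q^n(0)\Rightarrow X_0$, which may be nonzero. The policy is nonanticipating and nonpreemptive. For exponential service times it therefore has the same law in both models, and we work in Model G.

Choose a Borel function $f:\mathbb R_+\to\mathbb R_+^{\mathbf I}$ with $\theta\cdot f(a)=a$ and $C(f(a))=C_*(a)$, such as the lexicographically smallest minimizer. Put $f_i^n=\theta_if_i/\theta_i^n$, so that $\theta^n\cdot f^n(a)=a$. Let $\eta_n\in(0,1]$ be a safety level, to be chosen below, and set
$$b_n=\lceil\varepsilon_n^{3/4}\sqrt n\rceil,\qquad\delta_n=\varepsilon_n^{1/8},\qquad h_n=\varepsilon_n^{1/16},\qquad t_m=\frac{\eta_n}{\sqrt n}+mh_n.$$
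Note that $b_n=o(\sqrt{n\varepsilon_n})$. For large $n$, the policy has three parts.

*(i) Dedicated servers.* For each basic activity $(i,j)$, dedicate to it $N^d_{ij}=\lfloor\xi^*_{ij}N^n_j\rfloor-b_n$ of the servers initially engaged in it. Each of them finishes its initial customer, rests for a time $t_0$, and then serves class $i$ without pause.

The other $N_j^f$ servers of pool $j$ are *flexible*. We have $b_n\le N_j^f\le2\mathbf Ib_n$. For basic $(i,j)$, the numbers
$$\phi_{ij}=(\xi^*_{ij}N^n_j-N^d_{ij})/N_j^f$$
satisfy $\phi_{ij}\ge1/(2\mathbf I)$ and $\sum_i\phi_{ij}=1$.

*(ii) Reviews.* At time $t_m$, $m\ge0$, compute
$$x_m=\hat Q^n(t_m)-\eta_n\lambda,\qquad w_m=(\theta^n\cdot x_m)^+,\qquad d_m=f^n(w_m)-x_m.$$
If $\|d_m\|>\varepsilon_n^{-1/16}$, reset $d_m$ to zero. In either case $\theta^n\cdot d_m\ge0$. Let $y^m$ be the array given by Lemma 3.1(i) for $d=d_m$ and a fixed pool $j_0$. With $p_m(t)=1\wedge((t-mh_n)^+/\delta_n)$, define for basic $(i,j)$
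$$\Theta_{ij}(t)=\phi_{ij}t-\frac{N_j^n}{N^f_j\sqrt n}\sum_my^m_{ij}\,p_m(t).$$
Since $N^n_j/(N^f_j\sqrt n)\le c\varepsilon_n^{1/4}$, we have $|\dot\Theta_{ij}-\phi_{ij}|\le c\varepsilon_n^{1/16}$. The column sums of $y^m$ are nonnegative. Hence, for large $n$,
$$\dot\Theta_{ij}\ge0,\qquad\sum_i\dot\Theta_{ij}\le1.\tag{5.2}$$

*(iii) Flexible servers.* By time $t_0+t$, each flexible server of pool $j$ has received $\lfloor\mu^n_{ij}\Theta_{ij}(t)\rfloor$ orders to serve a class-$i$ customer. After finishing its initial customer, if any, it executes its orders in the sequence received. It idles only when it has none.

If a service is due to start and the required queue is empty, the policy starts no further services.

**Theorem 5.1.** *Assume (5.1). There is a sequence $\eta_n\to0$ such that, under the review policy, $(\theta\cdot\hat Q^n,\hat B^n)\Rightarrow(Q^*,0)$ uniformly on $[0,u]$, and*
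$$\int_0^uC(\hat Q^n(t))\,dt\Rightarrow\int_0^uC_*(Q^*(t))\,dt.$$
*If $f$ is continuous and $X_0=0$, then also $\|\hat Q^n-f(\theta\cdot\hat Q^n)\|_u\Rightarrow0$.*

The policy is thus asymptotically optimal in each case of Theorem 2.1.

We analyze the *relaxed system*, in which services start as prescribed even if this makes a queue negative. It agrees with the actual system as long as its queues are nonnegative. In the relaxed system, define $\chi^n$ by
$$\hat Q^n(t_0+t)=\eta_n\lambda+\chi^n(t)+\sum_md_m\,p_m(t),\qquad0\le t\le u.\tag{5.3}$$

**Proposition 5.1.** *We have $\chi^n\Rightarrow X_0+W$. Moreover, the relaxed system can be constructed so that*
$$\|\chi^n(0)-\hat Q^n(0)\|+\operatorname{osc}(\chi^n,h_n)\le\omega_n,\qquad\|\hat B^n\|_u\le c\eta_n+\omega_n,$$
*where the random variables $\omega_n\Rightarrow0$ do not depend on the choice of $\eta_n$.*

*Proof of Theorem 5.1.* Choose $\eta_n\to0$ so slowly that $\omega_n/\eta_n\Rightarrow0$. Until the first reset, (5.3) gives
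$$x_0=\chi^n(0),\qquad x_{m+1}=f^n(w_m)+\chi^n((m+1)h_n)-\chi^n(mh_n).\tag{5.4}$$
So $w_m$ obeys Lindley's recursion, and
$$w_m=\theta^n\cdot\chi^n(mh_n)+\max_{l\le m}\big(\theta^n\cdot\chi^n(lh_n)\big)^-.\tag{5.5}$$
These formulas give $\|f^n(w_m)-x_m\|\le c\|\chi^n\|_u$. By induction on $m$, with probability tending to one no reset occurs for $mh_n\le u$. We work on that event.

For $t\in[mh_n,(m+1)h_n]\cap[0,u]$,
$$\hat Q^n(t_0+t)=\eta_n\lambda+(1-p_m(t))\,x_m+p_m(t)f^n(w_m)+\chi^n(t)-\chi^n(mh_n).\tag{5.6}$$
By (5.4), every component of $x_m$ is at least $-\omega_n$. Hence $\hat Q_i^n(t_0+t)\ge\eta_n\lambda_i-2\omega_n$. No service starts before $t_0$. So the actual and relaxed systems agree on $[0,u]$ with probability tending to one.

The same bound on $x_m$ gives $|\theta^n\cdot x_m-w_m|\le c\omega_n$. By (5.5) and (5.6),
$$\sup_{t\le u}\big|\theta^n\cdot\hat Q^n(t_0+t)-\Gamma[\theta^n\cdot\chi^n](t)\big|\le c(\eta_n+\omega_n).$$
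On $[0,t_0]$, $\hat Q^n$ is nondecreasing and changes by at most $c\eta_n+\omega_n$. Therefore $\theta\cdot\hat Q^n\Rightarrow Q^*$. Proposition 5.1 gives $\hat B^n\Rightarrow0$.

The intervals $[0,t_0]$ and $[t_m,t_m+\delta_n]$ cover a part of $[0,u]$ of length at most $t_0+(1+u/h_n)\delta_n\to0$. Outside them, (5.6) shows that $\hat Q^n$ is uniformly close, in probability, to $f(w_m)$, where $m$ is the latest review. Now $C(f(w_m))=C_*(\theta\cdot f(w_m))$, the variables $\|\hat Q^n\|_u$ are tight, and $C$ and $C_*$ are uniformly continuous on compact sets. It follows that
$$\int_0^u\big|C(\hat Q^n)-C_*(\theta\cdot\hat Q^n)\big|\,dt\Rightarrow0,$$
which proves convergence of the cost.

Finally, suppose $f$ is continuous and $X_0=0$. Since $|w_{m+1}-w_m|\le c\omega_n$, (5.4) gives $\max_m\|x_m-f(w_m)\|\Rightarrow0$. The last assertion then follows from (5.6). ∎

### 5.2. Proof of Proposition 5.1

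The following lemma is proved in Section 5.3. Under a third moment assumption and a regularity condition at the origin, it is Theorem 3 of [10].

**Lemma 5.1.** *Let $S_1,S_2,\dots$ be i.i.d. stationary renewal processes whose interrenewal times are positive, with mean 1 and variance $\sigma^2<\infty$. If $D_n\to\infty$ and $\mu_n\to\infty$, then*
$$(D_n\mu_n)^{-1/2}\sum_{l\le D_n}\big(S_l(\mu_nt)-\mu_nt\big)$$
*converges in law, uniformly on $[0,u]$, to a driftless Brownian motion with variance $\sigma^2$.*

*Proof of Proposition 5.1.* The policy never inspects a service time before assigning it. Without changing the law of the system, we may therefore give each server its own independent sequence of service times for each class.

*Dedicated servers.* By time $t_0+t$, those of activity $(i,j)$ have started
$$\sum_{l\le N^d_{ij}}S_l(\mu^n_{ij}t)=:N^d_{ij}\mu^n_{ij}t+\sqrt n\,\hat S^n_{ij}(t)$$
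services, where the $S_l$ are independent stationary renewal processes. Since $N^d_{ij}\mu^n_{ij}/n\to\kappa_{ij}$, Lemma 5.1 gives $-\hat S^n_{ij}\Rightarrow W_{ij}(\kappa_{ij}\,\cdot)$. These processes are independent of each other and of $(\hat Q^n(0),\hat A^n)$.

*Flexible servers.* Fix one in pool $j$. Let $r$ be its normalized initial residual time, or zero if it starts idle. Let $v_i(k)$ be its normalized class-$i$ service times, and put
$$V^*=\sum_i\max_{p\le\mu^n_{ij}u}\Big|\sum_{k\le p}(v_i(k)-1)\Big|.$$
Doob's inequality gives $\mathbb EV^*\le c\varepsilon_n^{-1/2}$.

By (5.2), the orders received in any subinterval of $[0,t_0+u]$ of length $s$ take at most $s+c\varepsilon_n(1+V^*)$ units of time to execute. The server's unfinished work is therefore at most $c\varepsilon_n(1+r+V^*)$ throughout. Its unstarted orders of a given class have consecutive indices, so there are at most $c(1+r+V^*)$ of them.

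Let $E_n$ be $n^{-1/2}$ times the sum of $1+r+V^*$ over all flexible servers. Then
$$\mathbb EE_n\le c\,b_n(n\varepsilon_n)^{-1/2}\to0.$$
Up to an error of at most $c\sqrt nE_n$, the flexible servers start $N_j^f\mu^n_{ij}\Theta_{ij}(t)$ services in activity $(i,j)$ by time $t_0+t$.

*Conclusion.* Adding the two contributions, for basic $(i,j)$,
$$K_{ij}(t_0+t)=n\kappa^n_{ij}t+\sqrt n\Big(\hat S^n_{ij}(t)-\bar\mu^n_{ij}\sum_my^m_{ij}\,p_m(t)+O(E_n)\Big).$$
No service starts in a nonbasic activity. By (2.3), (5.3) and the choice of $y^m$,
$$\chi^n_i(t)=\hat Q_i^n(0)+\hat A_i^n(t_0+t)+\ell_i^nt-\sum_j\hat S^n_{ij}(t)+O(E_n),$$
uniformly in $t\le u$. This proves $\chi^n\Rightarrow X_0+W$.

A dedicated server resting at time $t$ has a renewal of $S_l(\mu_{ij}^n\,\cdot)$ in $(t-t_0,t]$. For large $n$ we have $t_0\le n^{-1/2}\le h_n$. So the number of resting servers is at most $c\eta_n\sqrt n+\sqrt n\operatorname{osc}(\hat S^n,h_n)$. The number of flexible servers is at most $\sqrt nE_n$. Both asserted bounds therefore hold with
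$$\omega_n=c\Big(h_n+E_n+\operatorname{osc}(\hat S^n,h_n)+\sup_{\substack{s,t\le u+1\\|t-s|\le h_n}}\|\hat A^n(t)-\hat A^n(s)\|\Big).\qquad∎$$

### 5.3. Proof of Lemma 5.1

Let $S$ be one of the processes, with renewals at $r+V_k$, $k\ge0$, where $V_k=v(1)+\dots+v(k)$. Put $\Sigma(y)=\sup_{x\le y}|S(x)-x|$. We first show that
$$\{\Sigma(y)^2/y:y\ge1\}\text{ is uniformly integrable},\qquad\mathbb E\Sigma(y)^2\le cy\quad\text{for all }y>0.\tag{5.7}$$

Define $b\in(0,1]$ by $e^{-b}=\mathbb Ee^{-v}$. Then $\mathbb P(S(y)>k)\le\mathbb P(V_k\le y)\le e^{y-bk}$. For $x\ge r$ we have $V_{S(x)-1}\le x-r<V_{S(x)}$, and hence
$$\Sigma(y)\le r\wedge y+1+\max_{k\le2y/b}|V_k-k|+S(y)1\{S(y)>2y/b\}.$$
Here $(r\wedge y)^2/y\le r$, which is integrable. The last term has moments of all orders bounded uniformly in $y$. The family $p^{-1}\max_{k\le p}|V_k-k|^2$ is uniformly integrable. Indeed, split $v-1$ into a bounded centered part and a centered part of small variance, and apply Doob's $L^4$ and $L^2$ inequalities, respectively. This proves (5.7) for $y\ge1$.

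For $y\le1$, we have $\mathbb P(r\le y)\le y$. Conditioning on $r$ gives $\mathbb ES(y)^2\le cy$, and (5.7) follows.

Let $\xi_{nl}(t)=(D_n\mu_n)^{-1/2}(S_l(\mu_nt)-\mu_nt)$. These processes are independent, and they are centered by stationarity. The functional central limit theorem for one renewal process, together with (5.7), shows that the covariance of $\sum_l\xi_{nl}$ converges to $\sigma^2(s\wedge t)$. By (5.7) and stationarity,
$$\sum_l\mathbb E\big[\|\xi_{nl}\|_u^2;\ \|\xi_{nl}\|_u>a\big]\to0\quad\text{for every }a>0,\tag{5.8}$$
$$\sum_l\mathbb E\sup_{s,t\in I}|\xi_{nl}(t)-\xi_{nl}(s)|^2\le c|I|\quad\text{for every interval }I\subset[0,u].\tag{5.9}$$
The Lindeberg–Feller theorem and (5.8) give convergence of the finite-dimensional distributions.

We finish with the following case of the bracketing central limit theorem [13, Theorem 2.11.9]: sums of independent centered processes that satisfy (5.8) and (5.9), and whose finite-dimensional distributions converge, converge in law in the uniform norm. Condition (5.9) supplies both the mean-square equicontinuity required there and bracketing numbers $O(a^{-2})$ at radius $a$. ∎

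## 6. Sharpness of the assumptions

### 6.1. A system with two classes and two pools

We use a two-by-two network with one nonbasic activity, as in [4]. Replacing $\varepsilon_n$ by an asymptotically equivalent sequence, assume that $N_1^n=N_2^n=n\varepsilon_n$ is an even integer. For a parameter $g>0$, take $\mu^n_{ij}=\bar\mu_{ij}/\varepsilon_n$ and independent Poisson arrivals of rates $n\lambda_i$, where
$$\bar\mu=\begin{pmatrix}2+g&4+g\\1&2\end{pmatrix},\qquad\lambda=\begin{pmatrix}4+3g/2\\1\end{pmatrix},\qquad\xi^*=\begin{pmatrix}1&1/2\\0&1/2\end{pmatrix}.$$
Put $\rho_j=\bar\mu_{1j}/\bar\mu_{2j}$, so that $\rho_1=2+g$ and $\rho_2=2+g/2$.

With $\theta=(1,\rho_2)$ and $z_j=\bar\mu_{1j}$, we have $\theta_i\bar\mu_{ij}\le z_j$, with strict inequality only for $(2,1)$. Also $\theta\cdot\lambda=z_1+z_2$. Any solution in $\Xi$ of the balance equations therefore has $\xi_{21}=0$ and unit column sums, and so equals $\xi^*$. Thus Assumptions 2.1 and 2.2 hold. We use Model M and start with $\hat B^n(0)=0$.

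A *schedule* is a nonanticipating pair $(k_1,k_2)$ of absolutely continuous processes, starting from zero, with
$$0\le\dot k_1\le\sqrt n/2,\qquad|\dot k_2|\le\sqrt n/2.\tag{6.1}$$
It defines a nonpreemptive policy. A pool-$j$ server that finishes at time $t$ takes a class-2 customer if
$$K_{2j}(t-)+1\le n\kappa_{2j}t+\sqrt n\,k_j(t),$$
and takes a class-1 customer otherwise. As in Section 5, the policy stops if the required queue is empty, and we analyze the relaxed system.

Define the observable process
$$w=\hat A_1+\rho_2\hat A_2+\sum_j(U_{1j}+\rho_jU_{2j}),$$
and the following quantities, which do not depend on the schedule or the initial queues:
$$m_n(\delta)=\operatorname{osc}(\hat A^n,\delta)+\sum_{i,j}\operatorname{osc}\big(\hat V^n_{ij}(\bar\mu_{ij}\,\cdot),\delta\big),$$
$$\omega_n=n^{-1/2}+m_n(\varepsilon_n)+\sup_{0\le\delta\le u}\big[m_n(\delta)-\sqrt n\,\delta/2\big].$$
Since $\hat A^n$ and $\hat V^n$ have continuous limits, $m_n(u)$ is tight and $\omega_n\Rightarrow0$.

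Each $T_{ij}$ is 1-Lipschitz. So if $F$ is any of $\hat A_i$, $U_{ij}$ or $w$, then $\operatorname{osc}(F,\delta)\le c\,m_n(\delta)$. Subadditivity of the modulus of continuity then gives
$$\|P_{2j}F-F\|_u\le c\,\omega_n.\tag{6.2}$$

**Lemma 6.1.** *For every schedule, uniformly on $[0,u]$, we have $\hat K_{2j}=k_j+O(\omega_n)$ and*
$$\hat Q_1=\hat Q_1(0)+w-\rho_2\hat A_2+\sum_j\big(k_j+(\rho_j-1)P_{2j}k_j\big)+O(\omega_n),$$
$$\hat Q_2=\hat Q_2(0)+\hat A_2-k_1-k_2+O(\omega_n).$$

*Proof.* The backlog $J=\sqrt n(k_j-\hat K_{2j})$ is nonnegative, starts at zero and has only downward jumps. If $J(t)>1$, there is $s<t$ with $J(s)=1$ and $J\ge1$ on $[s,t]$. Every completion in pool $j$ during $(s,t]$ is then followed by a class-2 start.

All servers are busy and $\bar\mu_{1j}>\bar\mu_{2j}=\kappa_{2j}+1$. So the number of these completions is at least $n(\kappa_{2j}+1)(t-s)-\sqrt n\,m_n(t-s)$. By (6.1),
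$$J(t)\le1-n(t-s)/2+\sqrt n\,m_n(t-s)\le\sqrt n\,\omega_n.$$
This proves the first assertion.

Since no server idles, $\hat B_{1j}=-\hat B_{2j}$ and $Z_{1j}=-\rho_jZ_{2j}$. By (3.6),
$$\hat K_{1j}+U_{1j}=-\big(1+(\rho_j-1)P_{2j}\big)(\hat K_{2j}+U_{2j}).$$
Substitute this into (3.1) and use (6.2). ∎

### 6.2. Proof of Theorem 2.2

*Part (i).* Work along a subsequence on which $\varepsilon_n\log n\ge c_0>0$. Take $g=c_0/(4u)$, so that $e^{gu/\varepsilon_n}\le n^{1/4}$. Choose $\eta_n\in n^{-1/2}\mathbb N$ with $\eta_n\to0$ and $\omega_n/\eta_n\Rightarrow0$. Start from $\hat Q^n_1(0)=\hat Q^n_2(0)=2\eta_n$, so that $X_0=0$.

Let $k$ solve
$$\varepsilon_n\dot k=gk+2(w+\eta_n),\qquad k(0)=0,\tag{6.3}$$
and use the schedule $k_1=k$, $k_2=P_{22}\hat A_2-k$. Both components are frozen at the first time that (6.1) would fail. We show that, with probability tending to one, this does not happen by time $u$.

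The function $x=\varepsilon_n\dot k$ satisfies
$$x(t)=2\eta_n+2w(t)+\frac g{\varepsilon_n}\int_0^tx\,ds.$$
With probability tending to one, $\operatorname{osc}(w,\varepsilon_n/g)\le c\omega_n<\eta_n/2$. On this event, suppose that $x\ge2\eta_n$ at the start of an interval of length $\varepsilon_n/g$. Then $x$ cannot reach $(-\infty,\eta_n]$ in that interval, because the integral term increases until it does. The integral term therefore gains at least $\eta_n$ over the interval, and $x\ge2\eta_n$ again at its end. By induction, $\dot k>0$ on $[0,u]$.

Gronwall's inequality gives
$$\|\dot k\|_u\le c(1+m_n(u))\,n^{1/4}\log n.$$
The derivative of $P_{22}\hat A_2$ is $2\varepsilon_n^{-1}(\hat A_2-P_{22}\hat A_2)=O(\omega_n\log n)$. Hence (6.1) holds on $[0,u]$ with probability tending to one.

By (3.5) and (6.3),
$$\begin{aligned}(\rho_1-1)P_{21}k-(\rho_2-1)P_{22}k&=P_{21}P_{22}\Big[(1+g)\big(k+\tfrac12\varepsilon_n\dot k\big)-\big(1+\tfrac g2\big)(k+\varepsilon_n\dot k)\Big]\\&=\tfrac12P_{21}P_{22}(gk-\varepsilon_n\dot k)\\&=-P_{21}P_{22}(w+\eta_n).\end{aligned}$$
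Lemma 6.1 and (6.2) now yield
$$\hat Q_1=2\eta_n-\eta_nP_{21}P_{22}1+O(\omega_n),\qquad\hat Q_2=2\eta_n+O(\omega_n).$$
With probability tending to one, both queues stay in $[\eta_n/2,3\eta_n]$ on $[0,u]$. The actual system then agrees with the relaxed one, and $\|\hat Q^n\|_u\Rightarrow0$.

For $C(q)=\theta\cdot q$, the left side of (2.7) is thus almost surely zero under any coupling. The right side is almost surely positive.

*Part (ii).* Work along a subsequence on which $\varepsilon_n\sqrt n\ge2a>0$. Take $g=2$, so that $\rho_2=3$, and use the schedule
$$k_1=0,\qquad k_2(t)=a\sin(t/\varepsilon_n).$$
Let $\hat Q^n(0)\to X_0=(q_0,q_0)$, with a constant $q_0$ to be chosen.

By (3.6) and Lemma 6.1, the variables $\|Z_{ij}\|_u$ are tight. Hence $T^n(t)\Rightarrow\xi^*t$ and $w\Rightarrow\theta\cdot W$. Lemma 6.1 also gives
$$\theta\cdot\hat Q^n=\theta\cdot\hat Q^n(0)+w-2(k_2-P_{22}k_2)+O(\omega_n).$$
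Direct integration shows that, for a constant phase $\varphi$,
$$(k_2-P_{22}k_2)(t)=\frac a{\sqrt5}\sin(t/\varepsilon_n+\varphi)+O(e^{-2t/\varepsilon_n}).$$
Averaging over the fast oscillation, we obtain in the relaxed system
$$I_n:=e^{\theta\cdot X_0}\int_0^ue^{-\theta\cdot\hat Q^n(t)}dt\Rightarrow\gamma I,$$
where
$$I=\int_0^ue^{-\theta\cdot W(t)}dt,\qquad\gamma=\frac1{2\pi}\int_0^{2\pi}e^{2a\sin s/\sqrt5}\,ds>1.$$

Since $I>0$, there is $y$ with $\mathbb P(\gamma I>y)>\mathbb P(I\ge y)$. In the relaxed system, $\|\hat Q^n-\hat Q^n(0)\|_u$ is tight and does not depend on $q_0$. By taking $q_0$ large, we can therefore make the two systems agree with probability as close to one as we wish. For such $q_0$, the actual system satisfies
$$\liminf_n\mathbb P(I_n>y)>\mathbb P(I\ge y).$$

Suppose that (2.7) held almost surely under some coupling, for $C(q)=1-e^{-\theta\cdot q}$. Since $Q^*\ge\theta\cdot(X_0+W)$, it would give $\limsup I_n\le I$ almost surely. Then $\limsup\mathbb P(I_n>y)\le\mathbb P(I\ge y)$, a contradiction. ∎
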